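\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\CV}{\mathrm{CanVol}}
\newcommand{\MV}{\mathrm{MinVol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\sq}[1]{i\partial #1\wedge\bar\partial #1}

\begin{document}

\title[Riemannian scalar curvature and the canonical volume]
{Riemannian scalar curvature of Hermitian metrics and the canonical volume}
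\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Xiong and Zhang proved that the minimal volume for the Chern scalar curvature of a compact K\"ahler manifold with nef canonical bundle is a fixed multiple of its canonical volume. We prove the corresponding formula for the Riemannian scalar curvature of Hermitian metrics. It holds on every compact complex manifold bimeromorphic to such a K\"ahler manifold, or to a projective minimal model with quotient singularities, and it gives a form of LeBrun's formula for the Yamabe invariant in all dimensions. More strongly, the Chern minimal volume of these manifolds is unchanged when an arbitrarily large torsion penalty is subtracted from the scalar curvature. On the other hand, K\"ahler metrics may stay a definite distance from the infimum. The lower bound holds on all compact complex manifolds. So does our main tool, a surgery theorem which says that these minimal volumes are monotone under arbitrary bimeromorphic contractions.
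\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A natural way to measure a closed manifold is to ask how small its volume can be when the Riemannian scalar curvature $S$ is at least $-1$. Using Seiberg--Witten theory, LeBrun \cite{LeBrun} showed that for a compact K\"ahler surface $M$ the answer is $32\pi^2\CV(M)$. Here the canonical volume of a compact complex $n$-manifold is
\[
\CV(M)=\limsup_{k\to\infty}\frac{n!}{k^n}\dim H^0(M,kK_M).
\]
In particular the answer is a bimeromorphic invariant. This formula cannot hold in higher dimensions if all Riemannian metrics compete: by Petean \cite{Petean}, the infimum is zero on every simply connected manifold of real dimension at least five.

Chen, Xiong and Zhang \cite{CXZ} recovered the canonical volume by making two changes. They admit only Hermitian metrics, and they replace $S$ by the Chern scalar curvature $S_C$. Let $M$ be a compact connected complex manifold of dimension $n\ge2$, write $f^-=\max\{-f,0\}$, and set
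\[
\MV_C=\inf_{S_C(g)\ge-1}\vol_g(M),\quad
\I_C=\inf_g\int_M|S_C|^ndV_g,\quad
\I_C^-=\inf_g\int_M(S_C^-)^ndV_g,
\]
where $g$ runs over Hermitian metrics. They prove that all three numbers are at least $c_n\CV(M)$, with
\[
c_n=\frac{(2\pi n)^n}{n!}.
\]
(We use the Riemannian volume form $dV_g=\omega^n/n!$, where $\omega$ is the fundamental form. The constant $(\pi n)^n/n!$ in \cite{CXZ} corresponds to $2^{-n}dV_g$.) Their main theorem states that
\begin{equation}\label{eq:CXZ}
\MV_C(M)=\I_C(M)=\I_C^-(M)=c_n\CV(M)
\end{equation}
if $M$ is K\"ahler and $K_M$ is nef. When $K_M$ is also big, they extend \eqref{eq:CXZ} to blow-ups of $M$ at points.

The aim of this paper is to dispense with the second change, and to treat whole bimeromorphic classes. Define $\MV_H$, $\I_H$ and $\I_H^-$ as above, still over Hermitian metrics, but with $S$ in place of $S_C$. Recall that $S=2S_C$ for K\"ahler metrics. We begin with the lower bound.

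\begin{theorem}\label{th:lower}
Every compact Hermitian $n$-manifold $(M,g)$ satisfies
\begin{equation}\label{eq:lower}
\int_M(S^-)^ndV_g\ge 2^nc_n\CV(M).
\end{equation}
If $K_M$ is big, equality holds if and only if $g$ is K\"ahler--Einstein.
\end{theorem}

The proof is short. It combines the Morse inequality argument behind \cite{CXZ} with Gauduchon's comparison of $S$ and $S_C$ \cite{Gauduchon}. That comparison was used by Yang \cite{Yang} to show that $K_M$ is not pseudoeffective if $S>0$.

The reverse inequality is harder, because torsion lowers the Riemannian scalar curvature. To control it we introduce, for $A\ge0$,
\[
\Sigma_A(g)=S_C(g)-A\big(|d\omega|^2+|\nabla d\omega|\big),\qquad
\V_A(M)=\inf_{\Sigma_A(g)\ge-1}\vol_g(M),
\]
where $\nabla$ is the Levi-Civita connection. Thus $\V_0=\MV_C$, and $\V_A$ is nondecreasing in $A$.

A bimeromorphic map $M\dashrightarrow X$ is called a \emph{contraction} if its inverse maps the complement of an analytic subset of codimension at least two biholomorphically onto a Zariski open subset of $M$. Blow-downs, flips, flops and inverses of flips are examples. Our main result is the following.

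\begin{theorem}\label{th:main}
Let $M$ be a compact complex $n$-manifold, not necessarily K\"ahler. Assume one of the following.
\begin{enumerate}
\item[(a)] $M$ is bimeromorphic to a compact K\"ahler manifold $X$ with $K_X$ nef.
\item[(b)] $M$ is bimeromorphic to a projective variety $X$ with canonical quotient singularities and $K_X$ nef.
\item[(c)] $M$ has a contraction to a projective Mori fibre space $X$ with quotient singularities.
\end{enumerate}
Then
\begin{equation}\label{eq:mainA}
\V_A(M)=c_n\CV(M)\qquad\text{for every }A\ge0,
\end{equation}
and
\begin{equation}\label{eq:mainH}
\MV_H(M)=\I_H(M)=\I^-_H(M)=\frac{(4\pi n)^n}{n!}\CV(M).
\end{equation}
In cases {\rm(a)} and {\rm(b)}, \eqref{eq:CXZ} holds as well.
\end{theorem}

This contains both equality theorems of \cite{CXZ}. Every compact K\"ahler surface satisfies (a) or (c), and the constant in \eqref{eq:mainH} is then LeBrun's $32\pi^2$. The theorem also applies to every projective manifold for which some run of the minimal model program ends with only quotient singularities. No condition is put on the intermediate steps.

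Let $Y(M,[g])$ be the Yamabe constant, that is, the infimum of the total scalar curvature over the metrics of volume one conformal to $g$.

\begin{corollary}\label{cor:yamabe}
In cases {\rm(a)} and {\rm(b)},
\[
\sup_{g\ \mathrm{Hermitian}}Y(M,[g])=-4\pi n\left(\frac{\CV(M)}{n!}\right)^{1/n}.
\]
\end{corollary}

Theorem \ref{th:main} rests on a surgery theorem which needs no positivity or K\"ahler assumption.

\begin{theorem}\label{th:surgery}
Let $M\dashrightarrow X$ be a contraction between compact complex manifolds. Then
\[
\V_A(M)\le\V_A(X)\quad(A\ge0),\qquad \MV_H(M)\le\MV_H(X).
\]
In particular these invariants agree on manifolds which are isomorphic in codimension one. The inequalities also hold if $X$ is a projective variety with quotient singularities and orbifold metrics are used on $X$.
\end{theorem}

The Riemannian prototypes are the surgery theorems of Gromov--Lawson \cite{GL} and Petean--Yun \cite{PY}. For K\"ahler metrics, control of the scalar curvature under blow-ups of points and submanifolds is found in Brown \cite{Brown}, Miao--Yang \cite{MY} and Sha--Wang \cite{SW}. The integral $\I_C^-$ is closely related to Demailly's Morse integral formula for the volume \cite{Dem11}, but that formula gives no control of torsion.

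The difficulty in Theorem \ref{th:surgery} is that, to pass from $X$ to $M$, one must in general blow down as well as up. This cannot be done with K\"ahler metrics, and \eqref{eq:mainA} fails at the endpoint $A=\infty$.

\begin{proposition}\label{prop:kahler}
Let $M$ be a projective manifold birational to a projective variety $X$ with canonical singularities and $K_X$ ample. If $M\dashrightarrow X$ is not a morphism, then
\[
\inf_{g\ \text{\rm K\"ahler}}\int_M(S_C^-)^ndV_g>c_n\CV(M).
\]
For every $n\ge4$ there are such examples with $X$ smooth.
\end{proposition}

We expect the restriction on singularities in Theorem \ref{th:main} to be unnecessary.

\begin{conjecture}
Formulas \eqref{eq:mainA} and \eqref{eq:mainH} hold for every compact K\"ahler manifold.
\end{conjecture}

We do not prove this. Our construction starts from a metric on $X$ whose local geometry is known, and such a metric is not available to us near a general terminal singularity.

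The proof of Theorem \ref{th:surgery} passes through complete metrics of finite volume on the open set common to $M$ and $X$. Along a submanifold of codimension at least two, a cusp can be opened at almost no cost (\S\ref{sec:open}). Far out in a cusp there is so little volume that any uniform lower curvature bound is as good as the bound $-1$. This principle comes from the theory of collapse \cite{CG,PP}. It lets us change the compactification, and finally close the cusps by thin caps of positive scalar curvature (\S\ref{sec:close}). The weak factorization theorem reduces an arbitrary contraction to these moves.

\section{Preliminaries}

\subsection{Scalar curvatures}
For $\omega=i\sum g_{j\bar k}dz_j\wedge d\bar z_k$ we have $Ric(\omega)=-\ddb\log\det(g_{j\bar k})$ and $S_C=\mathrm{tr}_\omega Ric(\omega)$. We identify $g$ with $\omega$. Let $\vartheta$ be the Lee form, defined by $d\omega^{n-1}=\vartheta\wedge\omega^{n-1}$. Gauduchon's formula \cite{Gauduchon} reads
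\begin{equation}\label{eq:gaud}
S=2S_C+d^*\vartheta-\tfrac12|d\omega|^2.
\end{equation}
Since $\nabla\omega$ is determined algebraically by $d\omega$, there is $A_0=A_0(n)$ with
\begin{equation}\label{eq:A0}
S/2\ge\Sigma_{A_0}.
\end{equation}

From now on $\Sigma$ denotes either $S/2$ or $\Sigma_A$ for a fixed $A$. Its value at a point is a locally Lipschitz function of the $2$-jet of $(g_{j\bar k})$. It equals $S_C$ for K\"ahler metrics, it is unchanged by taking the product with a flat factor, and $\Sigma(\lambda g)=\lambda^{-1}\Sigma(g)$ for constants $\lambda>0$.

\subsection{Metrics of Poincar\'e type}
All our estimates are made at one point at a time. To a point $p$ we attach holomorphic coordinates $\zeta$ centred at $p$; the size of their domain plays no role. For a function or a form $F$ we write
\[
F=\cO(\lambda)
\]
if, for each $k\ge0$, the $k$-th derivatives of its coefficients at $\zeta=0$ are bounded by $C_k\lambda$. The constants are independent of $p$ and, unless we fix them, of the parameters of the construction. A Hermitian form is \emph{controlled} if it is $\cO(1)$ and its matrix at $\zeta=0$ is uniformly positive. Then $\Sigma$ is uniformly bounded. Two choices of coordinates are \emph{equivalent} if the transition maps in both directions are $\cO(1)$.

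A \emph{pair} $(X,B)$ is a compact complex manifold or orbifold with a reduced simple normal crossing divisor, possibly empty. Fix a finite atlas of relatively compact charts in which $B=\{z_1\cdots z_k=0\}$. The \emph{standard coordinates} at $p\in X\setminus B$ are given by
\[
z_j=z_j(p)\exp\big((1+|\log|z_j(p)||)\zeta_j\big)\quad(j\le k),\qquad z_j=z_j(p)+\zeta_j\quad(j>k).
\]
Different atlases give equivalent coordinates, and smooth functions and forms on $X$ are $\cO(1)$. By a \emph{depth function} we mean $u=-\log|s|^2\ge2$, where $s$ defines an effective divisor supported on $B$ and the norm is smooth. Clearly $d\log u=\cO(1)$.

A Hermitian metric on $X\setminus B$ is of \emph{Poincar\'e type} if it is controlled in standard coordinates (compare \cite{Kob}). An example is $\omega_X+\sum u_j^{-2}\sq{u_j}$, where $\omega_X$ is Hermitian on $X$ and the $u_j$ are depth functions of the components of $B$. Such metrics have finite volume. Put
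\[
\V(X,B)=\inf\{\vol_g(X\setminus B):\ g\text{ of Poincar\'e type},\ \Sigma(g)\ge-1\}.
\]
By scaling, it makes no difference to allow $\Sigma\ge-1-\varepsilon$ and let $\varepsilon\to0$.

A \emph{centre} is a connected closed submanifold $Z\subsetneq X$ having normal crossings with $B$. Its \emph{blow-up} is the pair $(\widehat X,\widehat B)$, where $\widehat X=\mathrm{Bl}_ZX$ and $\widehat B$ is the reduced preimage of $B\cup Z$. If $Z$ is a divisor, this only adds $Z$ to the boundary.

On an orbifold all coordinates are taken in uniformizing charts, and local auxiliary objects are averaged over the local groups before they are patched. Nothing else changes in the constructions below.

\subsection{Changing a metric far out in a cusp}

\begin{lemma}\label{lem:graft}
Let $u$ be a depth function on $(X,B)$ and $\sigma=\log u$. Let $g_L$, $L\gg1$, be Hermitian metrics on $X\setminus B$ such that
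\begin{enumerate}
\item $g_L$ is controlled in standard coordinates on $\{\sigma\le L\}$, uniformly in $L$;
\item $\Sigma(g_L)\ge-C$ everywhere, with $C$ independent of $L$;
\item $\vol_{g_L}\{\sigma\ge L\}\to0$ as $L\to\infty$.
\end{enumerate}
Given $\varepsilon>0$, for large $L$ there is a Hermitian metric with $\Sigma\ge-1-\varepsilon$ and volume at most $\V(X,B)+\varepsilon$, which is controlled on $\{\sigma\le L\}$ and is a constant multiple of $g_L$ on $\{\sigma\ge L-1\}$.
\end{lemma}

\begin{proof}
Take $g$ of Poincar\'e type with $\Sigma(g)\ge-1$ and volume at most $\V(X,B)+\varepsilon/2$. Let $\chi$ be a cut-off function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. By (1) and (2), the metrics
\[
g_L'=(1-\chi(\sigma-L))g+\chi(\sigma-L)g_L
\]
satisfy $\Sigma\ge-\Lambda$ for some $\Lambda\ge1$ independent of $L$.

Choose a smooth nondecreasing function $f$ equal to $0$ on $(-\infty,-K]$ and to $\log\Lambda$ on $[-2,\infty)$. Taking $K$ large, we can make $f'$ and $f''$ so small that $\Sigma(e^{f(\sigma-L)}g)\ge-1-\varepsilon$ for all $L$. Then $e^{f(\sigma-L)}g_L'$ has $\Sigma\ge-1-\varepsilon$. Its volume exceeds that of $g$ by at most
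\[
C\Lambda^n\vol_g\{\sigma\ge L-K\}+\Lambda^n\vol_{g_L}\{\sigma\ge L\},
\]
which tends to zero.
\end{proof}

We apply the lemma to one of two pairs related by the blow-up of a centre $Z$. Each set $\{\sigma\le L\}$ will stay away from $Z$, and each $g_L$ will be of Poincar\'e type on the other pair. The resulting metric is then also of Poincar\'e type on the other pair, whose invariant $\V$ is therefore no larger.

\subsection{Bimeromorphic geometry}\label{subsec:bir}
We use the following results.

\emph{Principalization} \cite{BM}. A proper analytic subset of a compact complex manifold can be turned into a simple normal crossing divisor by blow-ups whose centres are smooth, lie over the subset, and have normal crossings with the exceptional divisors. The procedure is canonical, so it applies to orbifolds.

\emph{Weak factorization} \cite[Theorem 0.3.1]{AKMW}. A bimeromorphic map between manifold pairs which identifies the complements of the boundaries is a composite of blow-ups and blow-downs with centres contained in the boundary.

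\emph{Destackification} \cite[Theorem 1.2 and the discussion before Corollary 1.4]{Bergh}. Let $(X,B)$ be an algebraic orbifold pair with trivial isotropy outside $B$. Then its isotropy groups are abelian. After blow-ups with centres in the boundary and root constructions along boundary components, it becomes an iterated root construction along the boundary of a manifold pair. A root construction replaces a boundary coordinate $z_j$ by $z_j^{1/d}$, so it does not change the class of Poincar\'e type metrics.

\emph{Negativity} \cite[Lemma 3.39]{KM}, \cite[Lemma 1.3]{Wang}. If $p$ is a projective bimeromorphic morphism of normal complex spaces, $-E$ is a $p$-nef $\mathbb Q$-divisor and $p_*E\ge0$, then $E\ge0$.

\section{Two model metrics}

In this section $w\in\C^m$ and $t=\log|w|^2$. The first model is Euclidean at infinity and has a cusp along the exceptional divisor of $\mathrm{Bl}_0\C^m$. It takes the place of the Burns--Simanca metric used in \cite{CXZ}.

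\begin{lemma}\label{lem:beta}
For $m\ge2$ there is a K\"ahler metric $\beta=\ddb(|w|^2+P(t))$ on $\C^m\setminus\{0\}$ with the following properties, where $\varrho=e^t+P'$ and $c>0$.
\begin{enumerate}
\item For $t\ge-1$ we have $P^{(k)}=O(e^{t/2})$ for $k\ge0$, $\beta\ge c\,\ddb|w|^2$, and $S_C(\beta)\ge ce^{-3t/2}$.
\item For $t\le1$ we have $\varrho\asymp1$, $\varrho'\asymp(1+|t|)^{-2}$, $\varrho^{(k)}=O((1+|t|)^{-k-1})$ for $k\ge1$, and $S_C(\beta)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Calabi's ansatz in the form given in \cite{HS}. We have $\beta=\varrho'\,\sq t+\varrho\,\ddb t$. If $\varrho'=\phi(\varrho)$, then
\[
S_C(\beta)=\varrho^{1-m}\frac{d^2}{d\varrho^2}\big(\varrho^m-\varrho^{m-1}\phi\big).
\]
Define $\phi$ by
\[
\varrho^{m-1}\phi=\varrho^m-1-\frac{m}{m-1/2}\big(\varrho^{m-1/2}-1\big).
\]
The right side has a double zero at $1$ and positive second derivative on $[1,\infty)$. So $\varrho'=\phi(\varrho)$ has a solution increasing from $1$ to $\infty$ on $\mathbb R$, and
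\[
S_C(\beta)=m(m-\tfrac32)\varrho^{-3/2}.
\]

As $t\to\infty$ we have $(\log\varrho)'=1+O(\varrho^{-1/2})$. After a translation of $t$ this gives $\varrho=e^t+O(e^{t/2})$, and (1) follows by differentiating the equation. As $t\to-\infty$ the double zero gives $\varrho-1\asymp|t|^{-1}$ and $\varrho^{(k)}=O((\varrho-1)^{k+1})$. This yields (2).
\end{proof}

The second model is the cap. It is not K\"ahler when $m\ge2$. Put
\[
\tau=1+\log(1+|w|^2).
\]

\begin{lemma}\label{lem:gamma}
For $m\ge1$ there is a smooth $U(m)$-invariant Hermitian metric
\[
\gamma=a(t)\,\sq t+b(t)\,\ddb t
\]
on $\C^m$ with $\Sigma(\gamma)\ge c\tau^{-4}$ for some $c>0$, such that for $t\ge0$
\begin{equation}\label{eq:symbol}
a\asymp\tau^2,\quad b\asymp\tau^4,\quad a^{(k)}=O(\tau^{2-k}),\quad b^{(k)}=O(\tau^{4-k}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\log(1+e^t)$. For $0\le\varepsilon\le1/4$ define $\gamma_\varepsilon$ by
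\[
a=\lambda'(1+\varepsilon\lambda)^2,\qquad b=\lambda(1+\varepsilon\lambda)^3.
\]
The metric $\gamma_0$ is Klembeck's K\"ahler metric \cite{Klembeck}, with potential $\int_0^{|w|^2}r^{-1}\log(1+r)\,dr$. Hence $\gamma_\varepsilon=(1+\varepsilon\lambda)^2(\gamma_0+\varepsilon\lambda^2\ddb t)$ is smooth at the origin. It satisfies \eqref{eq:symbol} for each fixed $\varepsilon>0$.

If $m=1$, take $\varepsilon=1/4$. From $\log\lambda'=t-\lambda$ and $\lambda''=\lambda'(1-\lambda')$ we get
\[
\Sigma=-\frac{(\log a)''}{a}\ge\frac{(1-2\varepsilon)(1-\lambda')}{(1+\varepsilon\lambda)^2}+\frac{2\varepsilon^2\lambda'}{(1+\varepsilon\lambda)^4}\ge\frac{2\varepsilon^2}{(1+\varepsilon\lambda)^4}.
\]

Let $m\ge2$. At a point $p=(r,0,\dots,0)$ with $t(p)\ge1$, put $\nu=(b/a)^{1/2}(p)$ and use the coordinates $w=re^{\nu\zeta_1}(1,\zeta_2,\dots,\zeta_m)$. Uniformly in $\varepsilon$ we have $\nu^2\asymp t(1+\varepsilon t)$, and $a^{(k)}/a$ and $b^{(k)}/b$ are $O(t^{-k})$. Therefore
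\[
b(p)^{-1}\gamma_\varepsilon=i\,d\zeta_1\wedge d\bar\zeta_1+\ddb\log\Big(1+\sum_{j\ge2}|\zeta_j|^2\Big)+\cO\big(t(p)^{-1/2}+\varepsilon^{1/2}\big).
\]
The main term is the product metric on $\C\times\PP^{m-1}$, for which $\Sigma=m(m-1)\ge2$. So there is $T$ such that $\Sigma(\gamma_\varepsilon)\ge1/b$ on $\{t\ge T\}$ for all small $\varepsilon$.

On the compact ball $\{t\le T\}$ the metrics $\gamma_\varepsilon$ converge smoothly to $\gamma_0$, and
\[
Ric(\gamma_0)=\ddb\big(\lambda+(m-1)(t-\log\lambda)\big)>0,
\]
because $t-\log\lambda$ is increasing and convex. Thus $\gamma=\gamma_\varepsilon$ works for small $\varepsilon>0$.
\end{proof}

\section{Opening a cusp}\label{sec:open}

\begin{proposition}\label{prop:open}
If a centre $Z\not\subset B$ has codimension $m\ge2$, then $\V(\widehat X,\widehat B)\le\V(X,B)$.
\end{proposition}

\begin{proof}
Let $\omega$ be of Poincar\'e type with $\Sigma(\omega)\ge-1$. Cover $Z$ by charts $(y,z)$ in which $Z=\{y=0\}$ and $B$ is defined by some of the $z_j$. The form $\omega$ induces a quotient metric on the normal bundle of $Z\setminus B$. Patching the corresponding quadratic forms in $y$ by a partition of unity, we obtain a function $r^2$ near $Z$. In each chart
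\[
r^2=\sum H_{j\bar k}y_j\bar y_k,\qquad H=\cO(1),
\]
and $H$ is the quotient metric along $Z$. Let $\chi$ be a cut-off function on $X$ equal to $1$ near $Z$, and set
\[
\omega_\varepsilon=\omega+\varepsilon^2\ddb\big(\chi\,P(\log(r^2/\varepsilon^2))\big).
\]
By Lemma \ref{lem:beta}(1), $\omega_\varepsilon=\omega+\cO(\varepsilon)$ outside any fixed neighbourhood of $Z$.

Now let $p$ be close to $Z$. Make a bounded linear change of the standard coordinates, preserving $\{y=0\}$, to obtain coordinates $(y,z')$ in which $\omega(p)$ is the Euclidean form $\omega_e$, $z'(p)=0$ and $y(p)=(\rho,0,\dots,0)$. Then $H(p)=I+O(\rho)$.

\emph{Case $\rho\ge\varepsilon$.} Put $\delta=\varepsilon/\rho$ and divide all coordinates by $\rho$. In the new coordinates
\[
\rho^{-2}\omega=\omega_e+e,\qquad \rho^{-2}\omega_\varepsilon=\omega_e+e+k+\cO(\rho\delta).
\]
Here $e=\cO(\rho)$, the form $k=\cO(\delta)$ is closed, and $\omega_e+k$ is the product of a flat factor and a copy of $\delta^2\beta$, taken at $|w|=1/\delta$. So $\omega_e+k$ is controlled and $S_C(\omega_e+k)\ge c\delta$ at $p$. We claim that
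\begin{equation}\label{eq:mixed}
\Sigma(\omega_e+e+k)=\Sigma(\omega_e+e)+S_C(\omega_e+k)+O(\rho\delta).
\end{equation}
For $S_C$ and $S/2$, which are smooth functions of the jet, this is the estimate for a mixed second difference. In the torsion terms, $d(\omega_e+e+k)=de=\cO(\rho)$ does not involve $k$. Adding $k$ to the metric therefore changes these terms by $O(\rho\delta)$, which proves \eqref{eq:mixed}. It follows that $\omega_\varepsilon>0$ and $\Sigma(\omega_\varepsilon)\ge\Sigma(\omega)$ at $p$, provided $\rho$ is below a constant independent of $\varepsilon$.

\emph{Case $\rho<\varepsilon$.} Put $\nu=1+\log(\varepsilon^2/\rho^2)$ and use the coordinates
\[
z'=\varepsilon\zeta',\qquad y=\rho e^{\nu\zeta_1''}(1,\zeta_2'',\dots,\zeta_m'').
\]
Then $y=\cO(\varepsilon)$ and $\log r^2=\log|y|^2+\cO(\varepsilon)$. Hence, with $w=y/\varepsilon$,
\[
\varepsilon^{-2}\omega_\varepsilon=\ddb|\zeta'|^2+\beta+\cO(\varepsilon).
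\]
By Lemma \ref{lem:beta}(2) this form is controlled and has $\Sigma>0$ for small $\varepsilon$. For fixed $\varepsilon$ these coordinates are equivalent to the standard coordinates of $(\widehat X,\widehat B)$.

Thus $\omega_\varepsilon$ is of Poincar\'e type on the blow-up, and $\Sigma(\omega_\varepsilon)\ge-1-C\varepsilon$. The points of the second case have total volume at most $C\varepsilon^{2m}\int_1^\infty\nu^{-2}d\nu$. Elsewhere $\omega_\varepsilon\le C\omega$, and $\omega_\varepsilon\to\omega$ pointwise off $Z$. By dominated convergence the volume of $\omega_\varepsilon$ tends to that of $\omega$.
\end{proof}

\section{Closing a cusp}\label{sec:close}

We treat two kinds of centres together:
\begin{itemize}
\item[(I)] $Z\not\subset B$ has codimension $m\ge1$;
\item[(II)] $Z$ lies in exactly one component $B_1$ of $B$, and has codimension $m+1\ge2$ in $X$.
\end{itemize}

\begin{proposition}\label{prop:close}
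In case {\rm(I)}, $\V(X,B)\le\V(\widehat X,\widehat B)$. In case {\rm(II)}, $\V(X,B)=\V(\widehat X,\widehat B)$.
\end{proposition}

\subsection{A family of metrics}
In case (II) use charts $(x,y,z)$ with $y\in\C^m$, $B_1=\{x=0\}$ and $Z=\{x=y=0\}$. The other components of $B$ are defined by some of the $z_j$. Let $N$ be the normal bundle of $Z$ in $B_1$, and choose a smooth complex linear projection $\Pi:N_{Z/X}\to N$. In case (I) omit $x$ throughout, and take $N=N_{Z/X}$ and $\Pi=\mathrm{id}$.

Extend $N$ to a smooth Hermitian bundle near $Z$, with a unitary connection $\nabla$. Let $e_j$ and $e_0$ be local extensions of $\Pi(\partial/\partial y_j)$ and $\Pi(\partial/\partial x)$, and patch the local sections $\sum y_je_j+xe_0$. This gives a section $\eta$ of $N$. In each chart and unitary frame it has the form
\[
\eta=F\cdot(y+x\kappa),
\]
with $F$ a smooth invertible matrix and $\kappa$ a smooth vector. Shrink the neighbourhood so that $|\eta|^2\le e^{-2}$, and so that for fixed $(x,z)$ the map $y\mapsto\eta$ is an embedding with Jacobian $\asymp1$. Let $\chi$ be a cut-off function supported there and equal to $1$ near $Z$.

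The metrics depend on two parameters $D$ and $R$, the depth and the size of the cap. In case (I) they are constants, with $D=R\ge2$. In case (II) they are functions of a depth function $u$ of $B_1$, subject to
\begin{equation}\label{eq:DR}
\begin{gathered}
2\le R\le D\le u,\qquad |(u\partial_u)^k\log D|+|(u\partial_u)^k\log R|\le C_k\quad(k\ge1),\\
\text{near each value of $u$, either $R\equiv D$ or $D\equiv u$.}
\end{gathered}
\end{equation}
In particular $D'=dD/du$ is bounded. Define
\begin{gather*}
w=e^{D/2}\eta,\qquad \theta=e^{D/2}(\nabla^{1,0}\eta+\partial D\otimes\eta),\qquad \tau=1+\log(1+|w|^2),\\
v=D+1-\tau=-\log(|\eta|^2+e^{-D})\ge1,\qquad \ell=\Big(\frac{\tau}{R+\tau}\Big)^2.
\end{gather*}
By unitary invariance, $\gamma$ defines a metric on each fibre of $N$. Let $\theta^*\gamma$ be the pull-back of its value at $w$ under the linear map $\theta:T^{1,0}X\to N$. Fix a Poincar\'e type metric $\omega_P$ on $(X,B)$ and set
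\begin{equation}\label{eq:Omega}
\Omega=\omega_P+\chi\,\ell^2\left(\frac{\theta^*\gamma}{\tau^4}+\frac{\sq v}{v^2}\right).
\end{equation}
This is a Hermitian metric on $X\setminus B$. If $D$ and $R$ are constant, the added form is smooth on $X$, so $\Omega$ is of Poincar\'e type on $(X,B)$.

\begin{lemma}\label{lem:cap}
The following hold with constants which depend on $D$ and $R$ only through the $C_k$ in \eqref{eq:DR}.
\begin{enumerate}
\item $\Sigma(\Omega)\ge-C$.
\item In case {\rm(I)}, $\Omega$ is controlled in the standard coordinates of $(\widehat X,\widehat B)$ where $\tau>\max\{v,2\}$. In case {\rm(II)} with $D\equiv u$ and $R\equiv2$, it is of Poincar\'e type on $(\widehat X,\widehat B)$.
\item For large $T$ we have $\vol_\Omega\{|\eta|^2\le e^{-T}\}\le C(T^{-1}+R^{-1})$ in case {\rm(I)}, and $\vol_\Omega\{u\ge T\}\le CT^{-1}$ in case {\rm(II)}.
\end{enumerate}
\end{lemma}

\begin{proof}
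Fix $p\in\operatorname{supp}\chi\setminus B$. A subscript $0$ denotes the value at $p$.

\medskip\noindent\textbf{Step 1: Coordinates.}
Replace $y$ by $F_0(y+x\kappa_0)$ and apply a unitary rotation. We may then assume that $F_0=I$, $\kappa_0=0$ and $y(p)=(|\eta_0|,0,\dots,0)$.

Call $p$ \emph{inner} if $\tau_0\le v_0$, and \emph{outer} otherwise. Put $\mu=\min\{\tau_0,v_0\}$. Since $R_0\le D_0\le2\max\{\tau_0,v_0\}$, we have
\begin{equation}\label{eq:elem}
R_0\ell_0\le\tau_0,\qquad \ell_0\ge\tfrac19\ \text{ at outer points},\qquad \tau_0/v_0\le3\ell_0^{1/2}\ \text{ at inner points}.
\end{equation}
At inner points in case (II) let $h=D_0/2-D'(u_0)\log(x/x_0)$. Otherwise let $h=D_0/2$. Put
\[
\cE=D-2\operatorname{Re}h,\qquad W=e^hy.
\]
The map $W$ is holomorphic and $W_0=w_0$. Define $\zeta'$ by requiring that $\ell_0\zeta'$ be the standard coordinates for $(x,z)$. Define $\zeta''$ by
\[
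W=W_0+\zeta''\ \text{ if }|W_0|\le1,\qquad
W=|W_0|e^{\mu\zeta_1''}(1,\zeta_2'',\dots,\zeta_m'')\ \text{ if }|W_0|>1.
\]
All estimates below refer to the coordinates $(\zeta',\zeta'')$.

If $v_0$ is bounded, then $\ell_0$, $\mu$ and $\max\{|\eta_0|,e^{-D_0/2}\}$ are $\asymp1$, and $h-h_0=\cO(1)$. Our coordinates are then equivalent to the standard ones of $(X,B)$. This applies whenever $\chi\not\equiv1$ near $p$, because $|\eta|$ or $|x|$ is then bounded below.

\medskip\noindent\textbf{Step 2: Three estimates.}
Put $\xi=e^hx$ if $|W_0|\le1$, and $\xi=e^hx/W_1$ otherwise, where $W_1$ is the first component of $W$. We claim that
\begin{equation}\label{eq:three}
y=\cO(\ell_0^2),\qquad \cE=\cO(\tau_0\ell_0),\qquad \xi=\cO(1).
\end{equation}

Both $|\eta_0|$ and $e^{-D_0/2}$ are at most $e^{-v_0/2}$. Also $\mu\le v_0$ and $h-h_0=\cO(v_0)$. So $y=\cO(e^{-v_0/4})$, and the first estimate follows from \eqref{eq:elem}. As a consequence, every function which is $\cO(1)$ in standard coordinates differs from its value at $p$ by $\cO(\ell_0)$. Moreover
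\begin{equation}\label{eq:flat}
\ell_0^{-2}\omega_P=\omega_{\rm flat}+\cO(\ell_0),
\end{equation}
where $\omega_{\rm flat}$ is a controlled form in the variables $\zeta'$ with constant coefficients.

The other two estimates concern only case (II). At outer points $\cE=D-D_0=\cO(D_0)=\cO(\tau_0)$. At inner points, since $u+\log|x|^2$ is smooth,
\[
\cE=\big[D(u)-D_0-D'(u_0)(u-u_0)\big]+\cO(\ell_0).
\]
The bracket vanishes if $D\equiv u$, and it is $\cO(R_0\ell_0^2)$ if $R\equiv D$. By \eqref{eq:elem} this proves the second estimate.

For the third, put $E=u_0-D_0+\tau_0$. Then $|\xi_0|\le Ce^{-E/2}$. It suffices to show that the linear function $\log(\xi/\xi_0)$ of $(\zeta',\zeta'')$ has coefficients $O(E)$. The factor $W_1$ contributes $\mu\le E$. The factor $e^hx$ is constant if $p$ is inner and $D\equiv u$. Otherwise it contributes $O(\ell_0u_0)$. In that case $p$ is outer or $R_0=D_0$, so $\ell_0u_0\le u_0-D_0+\ell_0D_0\le2E$.

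\medskip\noindent\textbf{Step 3: Comparison with the model.}
Let $\widetilde W=e^h\eta=F(W+e^hx\kappa)$. Up to a common factor of modulus one, which does not affect $\theta^*\gamma$,
\begin{equation}\label{eq:gauge}
w=e^{\cE/2}\widetilde W,\qquad \theta=e^{\cE/2}(\nabla^{1,0}\widetilde W+\partial\cE\otimes\widetilde W).
\end{equation}
The quantities $F-I$, $\kappa$ and the connection form are $\cO(\ell_0)$.

If $|W_0|\le1$, then \eqref{eq:three} gives $w=W+\cO(\ell_0)$ and $\theta=dW+\cO(\ell_0)$. If $|W_0|>1$, it gives $\widetilde W/W_1=(1,\zeta_2'',\dots,\zeta_m'')+\cO(\ell_0)$. The form $\ddb t$ is invariant under scaling and vanishes in the radial direction, so
\begin{gather*}
\log|w|^2=\log|W|^2+\cO(\tau_0\ell_0),\qquad
\theta^*\partial t=\partial\log|W|^2+\cO(\tau_0\ell_0),\\
\theta^*\ddb t=\ddb\log|W|^2+\cO(\ell_0).
\end{gather*}
Using \eqref{eq:symbol} and $\mu\le\tau_0$, we obtain in both cases
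\[
\tau_0^{-4}W^*\gamma=\cO(1),\qquad \tau_0^{-4}\theta^*\gamma=\tau_0^{-4}W^*\gamma+\cO(\ell_0),\qquad \tau=\cO(\tau_0).
\]
In particular $(R+\tau)/(R_0+\tau_0)=1+\cO(\ell_0^{1/2})$.

At inner points, $v=D+1-\tau$ and \eqref{eq:elem} give $v/v_0=1+\cO(\ell_0^{1/2})$. At outer points $v=\cO(v_0)$. Indeed, either $|W_0|\le1$ and $D_0$ is bounded, or
\[
v=-\log|\eta|^2-\log(1+|w|^{-2})=-\log|y_1|^2+\cO(1).
\]
Together with \eqref{eq:flat}, this shows that $\ell_0^{-2}\Omega=\cO(1)$ at all points. At inner points near which $\chi\equiv1$ it shows more:
\begin{equation}\label{eq:product}
\ell_0^{-2}\Omega=\omega_{\rm flat}+\tau_0^{-4}W^*\gamma+\cO(\ell_0^{1/2}).
\end{equation}

\medskip\noindent\textbf{Step 4: The curvature bound.}
We check that $\ell_0^{-2}\Omega$ is uniformly positive at $p$. By Step 1 we may assume $\chi\equiv1$ near $p$. Let $\Xi$ be a $(1,0)$-vector at $p$ with $|\Xi|_\Omega\le\ell_0$. Since $\Omega\ge\omega_P$, the vector $d\zeta'(\Xi)$ is bounded. So are the values on $\Xi$ of fixed smooth forms on $X$, and $\partial\cE(\Xi)=O(\tau_0)$. As $\kappa_0=0$, formula \eqref{eq:gauge} gives
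\[
\theta(\Xi)=dW(\Xi)+O(1+|W_0|)+O(\tau_0)\,W_0.
\]
The two error terms have bounded length for $\tau_0^{-4}\gamma$ by \eqref{eq:symbol}, and so does $\theta(\Xi)$ by \eqref{eq:Omega}. Hence $dW(\Xi)$ has bounded length. This bounds $d\zeta''(\Xi)$, except for $d\zeta_1''(\Xi)$ at outer points with $|W_0|>1$. At such a point $\partial D(\Xi)=O(\tau_0)$, and so
\[
\partial v(\Xi)=\frac{\partial D(\Xi)-|W_0|^2\,\partial\log|\eta|^2(\Xi)}{1+|W_0|^2}
=-\frac{|W_0|^2}{1+|W_0|^2}\,v_0\,d\zeta_1''(\Xi)+O(1).
\]
The last term of \eqref{eq:Omega} gives $\partial v(\Xi)=O(v_0)$, which is the missing bound.

Thus $\ell_0^{-2}\Omega$ is controlled, and $\Sigma(\Omega)(p)\ge-C\ell_0^{-2}$. If $\ell_0$ is small, then $p$ is inner and $v_0$ is large by \eqref{eq:elem}, so \eqref{eq:product} applies. The product metric in \eqref{eq:product} is controlled, and it has $\Sigma\ge c$ at $p$ by Lemma \ref{lem:gamma}. Therefore $\Sigma(\Omega)(p)>0$ once $\ell_0$ is below a fixed constant. This proves (1).

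\medskip\noindent\textbf{Step 5: Comparison with the blow-up.}
In both situations of (2) we have $\ell_0\ge1/9$, so it suffices to compare coordinates. In case (I) our coordinates are, up to bounded factors and centring, $v_0^{-1}\log y_1$, the ratios $y_j/y_1$, and the standard coordinates for $z$. They are standard for the blow-up.

In case (II) with $D\equiv u$ we have $e^{-v}\asymp|x|^2+|y|^2$ and $e^{\tau}\asymp1+|y/x|^2$. We may assume that $v_0$ is large. At inner points $W$ is $y/x$ times a constant of modulus $\asymp1$. If $|W_0|\le1$, then $p$ is inner, and our coordinates are standard for the chart $(x,y/x,z)$ of $\widehat X$.

If $|W_0|>1$, use the chart $(y_1,x/y_1,y_j/y_1,z)$. Its first two standard coordinates are equivalent to $v_0^{-1}\log y_1$ and $\tau_0^{-1}\log(x/y_1)$. Ours are $u_0^{-1}\log x$ and that one of these two which has the smaller denominator. The systems are equivalent because $u_0\asymp\max\{\tau_0,v_0\}$. This proves (2).

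\medskip\noindent\textbf{Step 6: Volume.}
Since $\ell_0^{-2}\Omega$ is controlled, $dV_\Omega$ is at most a constant times the product of the Poincar\'e volume form in $(x,z)$ with
\[
\ell^{2m}e^{mD}dV_y\ \text{ on }\{|w|\le1\},\qquad
\ell^{2m}(\tau^{-2}+v^{-2})|\eta|^{-2m}dV_y\ \text{ on }\{|w|>1\}.
\]
Fix $(x,z)$, so that $D$ varies by a bounded amount, and use $\eta$ as the variable of integration. The first region contributes $O(R^{-2})$. In the second put $s=-\log|\eta|^2$, so that $v\asymp s$ and $\tau\asymp1+|D-s|$. As $\ell^{2m}\tau^{-2}\le(R+\tau)^{-2}$, the part $s\ge T$ contributes at most
\[
C\int_T^\infty\big((R+|D-s|)^{-2}+s^{-2}\big)\,ds\le C(R^{-1}+T^{-1}).
\]
This proves (3) in case (I). Taking $T=2$ shows that the whole fibre integral is bounded. In case (II) it remains to note that the set $\{-\log|x|^2\ge T-C\}$ has Poincar\'e volume $O(1/T)$ in $(x,z)$.
\end{proof}

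\subsection{Proof of Proposition \ref{prop:close}}
In case (I) apply Lemma \ref{lem:graft} to $(\widehat X,\widehat B)$. Use a depth function of the exceptional divisor, which equals $-\log|\eta|^2+O(1)$ near $Z$, and let $g_L=\Omega$ with $D=R=e^{2L}$. On $\{\sigma\le L\}$ we have $v\le e^L+C$, so $\tau>\max\{v,2\}$ for large $L$. Lemma \ref{lem:cap} now gives the three hypotheses. Since $g_L$ is of Poincar\'e type on $(X,B)$, we get $\V(X,B)\le\V(\widehat X,\widehat B)$.

In case (II) let $\sigma=\log u$. Choose a smooth path $(\phi_1,\phi_2):\mathbb R\to[0,1]^2$, constant on $(-\infty,1]$ and on $[2,\infty)$. It runs along the diagonal from $(0,0)$ to $(1,1)$, rests there for a while, and then runs along the edge to $(1,0)$. Put
\[
D=2(u/2)^{\phi_1(\sigma/L)},\qquad R=2(u/2)^{\phi_2(\sigma/L)}.
\]
Then \eqref{eq:DR} holds uniformly in $L\ge1$. We have $(D,R)=(2,2)$ for $\sigma\le L$ and $(D,R)=(u,2)$ for $\sigma\ge2L$. Lemmas \ref{lem:cap} and \ref{lem:graft} give $\V(\widehat X,\widehat B)\le\V(X,B)$. The function $u$ is also a depth function on the blow-up, so running the path backwards gives the opposite inequality. \qed

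\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

By Gauduchon's theorem \cite{Gauduchon} there is a metric $g_G=f^{2/(n-1)}g$ of volume one with $\partial\bar\partial\omega_G^{n-1}=0$. The image of $\varphi\mapsto\mathrm{tr}_{\omega_G}\ddb\varphi$ consists of the functions of mean zero. Put $\bar S=\int_MS_C(g_G)\,dV_{g_G}$. Then $K_M$ has a curvature form $\Theta=-Ric(\omega_G)+\ddb\varphi$ whose trace is the constant $-\bar S$. Demailly's Morse inequality \cite{Dem85} and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:morse}
c_n\CV(M)\le\frac{n^n}{n!}\int_{\{\Theta>0\}}\Theta^n\le(\bar S^-)^n.
\end{equation}
On the other hand, H\"older's inequality, the conformal transformation law and \eqref{eq:gaud} give
\begin{equation}\label{eq:conf}
\begin{aligned}
-\|S^-(g)\|_{L^n}&\le\int_M\Big(\frac{4n-2}{n-1}|df|^2+S(g)f^2\Big)dV_g\\
&=\int_MS(g_G)\,dV_{g_G}=2\bar S-\frac12\int_M|d\omega_G|^2dV_{g_G}.
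\end{aligned}
\end{equation}
We may assume $\CV(M)>0$. Then \eqref{eq:morse} says that $\bar S\le-(c_n\CV(M))^{1/n}$, and \eqref{eq:lower} follows.

If equality holds, then \eqref{eq:conf} forces $d\omega_G=0$, and both $f$ and $S(g)$ are constant. So $S_C(g_G)$ is constant, and hence so is $\varphi$. Equality in \eqref{eq:morse} now gives $Ric(\omega_G)=\bar S\omega_G/n$. Conversely, a K\"ahler--Einstein metric on $M$ can be scaled to have $S_C=-1$. It then lies in the class $2\pi n\,c_1(K_M)$ and gives equality. \qed

\section{Proof of Theorem \ref{th:surgery}}

We first complete the list of moves inside the boundary.

\begin{proposition}\label{prop:boundary}
For every centre $Z\subset B$ we have $\V(\widehat X,\widehat B)=\V(X,B)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $Z$ is a component of $B_1\cap B_2$.}
Let $u_1,u_2$ be depth functions of $B_1,B_2$. Put $u=u_1+u_2$, $q=u_1-u_2$ and $\sigma=\log u$. Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, or the other way round. With $\omega_P$ of Poincar\'e type and $\chi$ a cut-off function equal to $1$ near $Z$, set
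\[
\omega_L=\omega_P+\chi\,\frac{\sq q}{R^2+q^2},\qquad R=u^{\phi(\sigma/L)}.
\]
In standard coordinates $d\log R=\cO(1)$, uniformly in $L\ge1$.

Write $B_j=\{x_j=0\}$ near a point $p\in\operatorname{supp}\chi$, and assume by symmetry that $u_1(p)\le u_2(p)$. Put $Q=(R^2+q^2)^{1/2}(p)$, so that $1\le Q\le3u_2(p)$. Replace the first two standard coordinates by
\[
x_1=x_1(p)e^{u_1(p)\zeta_1},\qquad x_2/x_1=(x_2/x_1)(p)\,e^{Q\zeta_2}.
\]
The standard coordinates are bounded linear functions of the new ones. Also $q-\log|x_2/x_1|^2$ is smooth across $B$. Hence $R/Q$, $q/Q$ and $\omega_L$ are $\cO(1)$. The form $\omega_P$ bounds $d\zeta_j$ for $j\ne2$, as well as the differentials of smooth functions. Where $\chi=1$, the added term then bounds $d\zeta_2$. Where $\chi<1$, the function $u_1$ is bounded, so $Q\asymp u_2(p)$ and the new coordinates are equivalent to the standard ones. Thus $\omega_L$ is controlled, and $\Sigma(\omega_L)\ge-C$.

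Where $R=u$, the new coordinates are equivalent to the standard coordinates of $(X,B)$. Where $R=1$, they are equivalent to those of $(\widehat X,\widehat B)$. Finally, $\omega_L$ is dominated by the metric with $R\equiv1$, which has finite volume. Lemma \ref{lem:graft}, applied with the two choices of $\phi$, gives both inequalities.

\medskip\noindent\textbf{Step 2: The general case.}
We may assume $\operatorname{codim}Z\ge2$. We use induction on the number $l$ of components of $B$ containing $Z$. The case $l=1$ is Proposition \ref{prop:close}. If $l\ge2$, let $Y$ be the component of $B_1\cap B_2$ containing $Z$. By Step 1 we may assume $Y\ne Z$.

Let $\widetilde Y\subset\mathrm{Bl}_ZX$ be the strict transform of $Y$, and let $\widetilde Z\subset\mathrm{Bl}_YX$ be the preimage of $Z$. Then
\[
\mathrm{Bl}_{\widetilde Y}\mathrm{Bl}_ZX=\mathrm{Bl}_{\widetilde Z}\mathrm{Bl}_YX,
\]
since both are the blow-up of the product of the ideals of $Y$ and $Z$. Step 1 applies to $Y$ and to $\widetilde Y$. The centre $\widetilde Z$ lies in exactly $l-1$ boundary components, so the induction hypothesis applies to it.
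\end{proof}

Now let $M\dashrightarrow X$ be a contraction. Identify a Zariski open subset $U$ of $M$ with a subset of the smooth locus of $X$ whose complement has codimension at least two.

Principalize $X\setminus U$, starting with empty boundary. Each centre either lies in the boundary or has codimension at least two. Propositions \ref{prop:open} and \ref{prop:boundary} give a pair $(X',B')$ with $X'\setminus B'=U$ and
\[
\V(X',B')\le\V(X,0).
\]
If $X$ has quotient singularities, destackification and Proposition \ref{prop:boundary} allow us to assume that $X'$ is a manifold.

Next principalize $M\setminus U$, and add the non-exceptional components of its preimage to the boundary one at a time. Propositions \ref{prop:close} and \ref{prop:boundary} give a manifold pair $(M',B'')$ with $M'\setminus B''=U$ and
\[
\V(M,0)\le\V(M',B'').
\]
By weak factorization and Proposition \ref{prop:boundary}, $\V(M',B'')=\V(X',B')$. Hence $\V(M,0)\le\V(X,0)$. The choices $\Sigma=\Sigma_A$ and $\Sigma=S/2$ give the two assertions of the theorem. \qed

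\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:yamabe}}

\subsection{The contraction}\label{subsec:contr}
We recall why $M\dashrightarrow X$ is a contraction in cases (a) and (b). Choose a composite of blow-ups $p:Y\to M$ such that the induced map $q:Y\to X$ is holomorphic. Write
\[
K_Y=p^*K_M+E_p=q^*K_X+E_q.
\]
Here $E_q\ge0$ is $q$-exceptional, and $E_p\ge0$ has support equal to the exceptional set of $p$. Since $K_X$ is nef, $E_p-E_q$ is $p$-nef. By negativity $E_q\ge E_p$. So the exceptional set of $p$ is contained in that of $q$, which proves the claim. We also obtain
\begin{equation}\label{eq:zariski}
p^*K_M=q^*K_X+E,\qquad E\ge0.
\end{equation}
In particular $K_M$ is pseudoeffective. Moreover $\CV(M)=K_X^n$, because $M$ and $X$ have the same plurigenera and $K_X$ is nef.

\subsection{Proof of \eqref{eq:mainA}}
In cases (a) and (b) put $\alpha=c_1(K_X)$. In case (c), $-K_X$ is relatively ample over a projective base of smaller dimension. We then let $\alpha$ be the pull-back of a sufficiently ample class, so that $\alpha^n=0$. In all cases $\alpha$ and $\alpha-c_1(K_X)$ are nef, and $\alpha^n\le\CV(M)$.

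We use twisted K\"ahler--Einstein metrics, as in \cite{MZZ}. Let $H$ be a K\"ahler class, ample in cases (b) and (c). For rational $\varepsilon>0$ choose a K\"ahler form $\psi$ in $2\pi(\alpha-c_1(K_X)+\varepsilon H)$. The theorem of Aubin and Yau \cite{Aubin,Yau}, which holds on orbifolds \cite{Faulk}, gives a K\"ahler form $\omega\in2\pi(\alpha+\varepsilon H)$ with
\[
Ric(\omega)=-\omega+\psi.
\]
The metric $n\omega$ has $\Sigma_A=S_C\ge-1$ and volume $c_n(\alpha+\varepsilon H)^n$. Letting $\varepsilon\to0$ and using Theorem \ref{th:surgery}, we get
\[
\V_A(M)\le\V_A(X)\le c_n\CV(M).
\]
Conversely, $\V_A\ge\MV_C\ge\I_C^-\ge c_n\CV$ by \cite[Theorem 1.1]{CXZ}. This proves \eqref{eq:mainA}, together with the formulas for $\MV_C$ and $\I_C^-$.

\subsection{The remaining infima}
If $\Sigma_{A_0}(g)\ge-1$, then $S(2g)\ge-1$ by \eqref{eq:A0}. Together with Theorem \ref{th:lower} this gives
\[
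2^nc_n\CV(M)\le\I_H^-(M)\le\MV_H(M)\le2^n\V_{A_0}(M)=2^nc_n\CV(M).
\]
Since $\I_H\ge\I_H^-$, formula \eqref{eq:mainH} will follow from $\I_H\le\MV_H$.

Let $S(g)\ge-1$. Let $\lambda\ge-1$ be the first eigenvalue of the conformal Laplacian, with eigenfunction $f>0$. The Hermitian metric $f^{2/(n-1)}g$ has $\int|S|^ndV=|\lambda|^n\vol_g(M)$. This suffices if $\lambda\le0$.

Suppose $\lambda>0$. Take a Hermitian metric which is Euclidean on a coordinate ball. Multiply its first two diagonal entries by $e^{\pm\chi\sin(k\operatorname{Re}z_1)}$, where $\chi$ is a bump function on the ball. This changes neither $S_C$ nor $dV$, while $\int|d\omega|^2dV\to\infty$ as $k\to\infty$. By \eqref{eq:gaud} the total scalar curvature becomes negative, and hence so does the first eigenvalue. On the segment joining this metric to $g$ the first eigenvalue vanishes somewhere, so $\I_H=0$. This completes the proof of \eqref{eq:mainH}.

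For $\I_C$ in cases (a) and (b) we adapt the conformal change used in \cite[\S6.2]{CXZ}. Let $S_C(g)\ge-1$, and let $\lambda$ be the mean of $S_C(g)$ with respect to $\omega\wedge\omega_G^{n-1}$. Then $\lambda\ge-1$. Also $\lambda\le0$, because $K_M$ is pseudoeffective and so $\int Ric(\omega)\wedge\omega_G^{n-1}\le0$. Solve $\mathrm{tr}_\omega\ddb\varphi=S_C(g)-\lambda$. The metric $e^{\varphi/n}g$ has $\int|S_C|^ndV=|\lambda|^n\vol_g(M)$. Hence $\I_C^-\le\I_C\le\MV_C$, and \eqref{eq:CXZ} follows. \qed

\subsection{Proof of Corollary \ref{cor:yamabe}}
As $K_M$ is pseudoeffective, $\bar S\le0$ in \S\ref{sec:lower}. So \eqref{eq:morse} and \eqref{eq:conf} give
\[
Y(M,[g])\le2\bar S\le-2(c_n\CV(M))^{1/n}
\]
for every Hermitian metric $g$. H\"older's inequality gives $Y(M,[g])\ge-\|S^-(g)\|_{L^n}$. By \eqref{eq:mainH}, the supremum of this lower bound equals the upper bound. \qed

\section{Failure of the formula for K\"ahler metrics}

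\begin{proof}[Proof of Proposition \ref{prop:kahler}]
Suppose that K\"ahler metrics $\omega_j$ on $M$ satisfy $\int(S_C^-)^ndV\to c_nK_X^n$. Scale them so that their classes $\alpha_j$ have $\alpha_j^n=K_X^n$. Since
\[
-\int_MS_C\,dV=\frac{2\pi n}{n!}K_M\cdot\alpha_j^{n-1},
\]
H\"older's inequality gives $K_M\cdot\alpha_j^{n-1}\le K_X^n+o(1)$.

Write $K_M$ as the sum of an ample $\mathbb Q$-divisor $H$ and an effective one. Then $H\cdot\alpha_j^{n-1}$ is bounded. By the Khovanskii--Teissier inequalities $H^{n-1}\cdot\alpha_j$ is bounded too. So a subsequence converges to a nef class $\alpha$ with $\alpha^n=K_X^n$. Take $p$ and $q$ as in \S\ref{subsec:contr}, where only the canonical singularities of $X$ and the nefness of $K_X$ were used. The same inequalities and \eqref{eq:zariski} give
\[
K_X^n\le q^*K_X\cdot(p^*\alpha)^{n-1}\le K_M\cdot\alpha^{n-1}\le K_X^n.
\]
Nef and big classes for which equality holds in the Khovanskii--Teissier inequality are proportional \cite{FX}. Hence $p^*\alpha=q^*c_1(K_X)$. Since $K_X$ is ample, $q$ contracts every curve contracted by $p$. So $M\dashrightarrow X$ is a morphism, a contradiction.

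For an example, let $V\subset\PP^6$ be the cone over the Segre embedding of $\PP^1\times\PP^2$. It has two small projective resolutions $V^+$ and $V^-$, related by the standard flip. Their exceptional sets are $\PP^1$ and $\PP^2$ respectively, and $K_{V^+}$ has degree $1$ on the exceptional curve. Let $X\to V^+$ and $M\to V^-$ be the double covers branched along the preimages of one general hypersurface of large even degree. Both are smooth, $K_X$ is ample, and $M\dashrightarrow X$ is not a morphism. Products with curves of genus two give examples for all $n>4$.
\end{proof}

For these examples, Theorem \ref{th:main} says that $\V_A(M)=c_n\CV(M)$ for every finite $A$, while the infimum over K\"ahler metrics is strictly larger.

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, {\it Torification and factorization of birational maps}, J. Amer. Math. Soc. {\bf 15} (2002), 531--572.

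\bibitem{Aubin} T. Aubin, {\it \'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. {\bf 102} (1978), 63--95.

\bibitem{Bergh} D. Bergh, {\it Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. {\bf 153} (2017), 1257--1315; arXiv:1409.5713.

\bibitem{BM} E. Bierstone and P. Milman, {\it Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. {\bf 128} (1997), 207--302.

\bibitem{Brown} G. M. Brown, {\it The sign of scalar curvature on K\"ahler blowups}, arXiv:2405.12189.

\bibitem{CG} J. Cheeger and M. Gromov, {\it Collapsing Riemannian manifolds while keeping their curvature bounded I}, J. Differential Geom. {\bf 23} (1986), 309--346.

\bibitem{CXZ} B.-Y. Chen, Y. Xiong and L. Zhang, {\it Scalar curvature, volumes and the Bergman kernel}, arXiv:2606.01153.

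\bibitem{Dem85} J.-P. Demailly, {\it Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier {\bf 35} (1985), 189--229.

\bibitem{Dem11} J.-P. Demailly, {\it A converse to the Andreotti-Grauert theorem}, arXiv:1011.3635.

\bibitem{Faulk} M. Faulk, {\it On Yau's theorem for effective orbifolds}, Expo. Math. {\bf 37} (2019), 382--409.

\bibitem{FX} J. Fu and J. Xiao, {\it Teissier's problem on the proportionality of big and nef classes over a compact K\"ahler manifold}, Algebr. Geom. {\bf 6} (2019).

\bibitem{Gauduchon} P. Gauduchon, {\it La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. {\bf 267} (1984), 495--518.

\bibitem{GL} M. Gromov and H. B. Lawson, {\it The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111} (1980), 423--434.

\bibitem{HS} A. Hwang and M. Singer, {\it A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 354} (2002), 2285--2325.

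\bibitem{Klembeck} P. Klembeck, {\it A complete K\"ahler metric of positive curvature on $\C^n$}, Proc. Amer. Math. Soc. {\bf 64} (1977), 313--316.

\bibitem{Kob} R. Kobayashi, {\it K\"ahler-Einstein metric on an open algebraic manifold}, Osaka J. Math. {\bf 21} (1984), 399--418.

\bibitem{KM} J. Koll\'ar and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

\bibitem{LeBrun} C. LeBrun, {\it Kodaira dimension and the Yamabe problem}, Comm. Anal. Geom. {\bf 7} (1999), 133--156.

\bibitem{MY} Z. Miao and B. Yang, {\it Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.

\bibitem{MZZ} J. Min, F. Zheng and B. Zhu, {\it Simplicial volume and scalar curvature on closed K\"ahler surfaces}, arXiv:2608.17335.

\bibitem{PP} G. Paternain and J. Petean, {\it Minimal entropy and collapsing with curvature bounded from below}, Invent. Math. {\bf 151} (2003), 415--450.

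\bibitem{Petean} J. Petean, {\it The Yamabe invariant of simply connected manifolds}, J. Reine Angew. Math. {\bf 523} (2000), 225--231.

\bibitem{PY} J. Petean and G. Yun, {\it Surgery and the Yamabe invariant}, Geom. Funct. Anal. {\bf 9} (1999), 1189--1199.

\bibitem{SW} Z. Sha and J. Wang, {\it Scalar curvature on K\"ahler blow-ups and systolic inequalities}, arXiv:2608.27433.

\bibitem{Wang} Juanyong Wang, {\it On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. {\bf 30} (2021), 813--897.

\bibitem{Yang} X. Yang, {\it Scalar curvature on compact complex manifolds}, Trans. Amer. Math. Soc. {\bf 371} (2019), 2073--2087.

\bibitem{Yau} S.-T. Yau, {\it On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}
\end{document}
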